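# Braided commutative algebras are Noetherian, and the cohomology of bosonizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finite-dimensional Hopf algebra. We prove that every finitely generated braided commutative algebra in ${}^K_K\mathcal{YD}$ is Noetherian, and that in positive characteristic it is finite over its invariants. It follows that bosonization by any semisimple Hopf algebra preserves finite generation of cohomology. We also prove finite generation theorems for bosonizations and smash products in which $K$ is an arbitrary Hopf algebra with finitely generated cohomology.

## 1. Introduction

The field $k$ is algebraically closed. All Hopf algebras, ordinary or braided, are finite-dimensional.

A finite-dimensional augmented algebra $R$ has **fgc** if $\mathrm H(R,k)=\operatorname{Ext}^*_R(k,k)$ is a finitely generated algebra and $\mathrm H(R,M)$ is a finitely generated module over it for every finite-dimensional $M$. Etingof and Ostrik [EO] conjectured that every Hopf algebra has fgc. The following special case is posed in [AN] and [AJ+, Question 1.1].

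**Question 1.** Let $R$ be a Hopf algebra in ${}^K_K\mathcal{YD}$. If $K$ and $R$ have fgc, does $R\#K$ have fgc?

### Previous results

Without further assumptions on $R$, the answer was known to be yes when $K$ is a semisimple group algebra [AAPW] or a dual group algebra [AN].

The main theorems of [AJ+] assume that $R$ has a *deformation sequence* $Z\subset Q\to R$. This means that $Q$ is an augmented algebra of finite global dimension, finite and flat over a smooth finitely generated central subalgebra $Z$, and that $R=Q/\mathfrak mQ$, where $\mathfrak m$ is the augmentation ideal of $Z$. Building on [NP] and [N], those theorems state that $R\rtimes K$ has fgc in three cases:

* $K$ is semisimple (Theorem 3.8).
* $K$ is cocommutative and the sequence is $K$-equivariant (Theorem 4.11).
* $K$ has a deformation sequence of Hopf algebras, the sequence for $R$ is $K$-equivariant, and $K$ acts trivially on $Z$ (Theorem 5.9).

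Question 1 remained open even for semisimple $K$. The obstacle was the following question, raised in [AAPW, §3.1] and, for semisimple $K$, in [AJ+, Question 2.16].

**Question 2.** Is a finitely generated braided commutative algebra in ${}^K_K\mathcal{YD}$ Noetherian?

Finiteness theorems of this kind are known in symmetric fusion categories [V]. In finite symmetric tensor categories they follow from [Co] and the recent theorem of [CF, O]. These results use symmetric fibre functors, so they do not apply to ${}^K_K\mathcal{YD}$.

### New results

Adapting a term of [CW], call an $H$-module algebra $A$ **quantum commutative** if there is a tensor $\sum r_i\otimes s_i\in H\otimes H$ such that
$$ab=\sum_i (r_i\cdot b)(s_i\cdot a)\qquad(a,b\in A).\tag{1}$$
No axioms are imposed on this tensor. A braided commutative algebra in ${}^K_K\mathcal{YD}$ is quantum commutative over the Drinfeld double $D(K)$. A graded algebra that is braided commutative with Koszul signs is quantum commutative over $D(K)\otimes k^{\mathbb Z/2}$, where the second factor acts by the parity projections.

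**Theorem A.** *Let $A$ be a finitely generated quantum commutative $H$-module algebra.*

1. *$A$ is left and right Noetherian.*
2. *If $\operatorname{char}k>0$, the central subalgebra $A^H$ is finitely generated and $A$ is a finite $A^H$-module.*

Thus Question 2 has a positive answer for every $K$, semisimple or not. Part (2) extends the known result for commutative $A$ [Zh, S1]. It fails in characteristic zero [Zh].

**Theorem B.** *Let $K$ have fgc, and let $R$ be a Hopf algebra in ${}^K_K\mathcal{YD}$ with fgc.*

1. *If $K$ is semisimple, or more generally acts on $R$ through a semisimple quotient Hopf algebra, then $R\#K$ has fgc.*
2. *If $\operatorname{char}k>0$, then $R\#K$ has fgc if and only if the spectral sequence $\mathrm H(K,\mathrm H(R,k))\Rightarrow \mathrm H(R\#K,k)$ degenerates at a finite page.*
3. *Suppose that $\operatorname{char}k>0$ and that $R=\bigoplus_{w\ge0}R_w$ is a connected graded $K$-module algebra. If there are constants $s>0$ and $c$ such that $|w-sj|\le c$ whenever $\mathrm H^j(R,k)$ is nonzero in weight $w$, then $R\#K$ has fgc.*

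**Theorem C.** *Let $K$ have fgc, and let $R$ be an augmented $K$-module algebra with a deformation sequence $Z\subset Q\to R$. Then $R\rtimes K$ has fgc in each of the following cases.*

1. *$K$ acts on $R$ through a semisimple quotient Hopf algebra.*
2. *The sequence is $K$-equivariant, and $\mathfrak m=W\oplus\mathfrak m^2$ for a $K$-submodule $W$ such that the flip $W\otimes Q\to Q\otimes W$ is $K$-linear.*

These results compare with [AJ+] as follows.

* Theorem B(1) settles Question 1 for all semisimple $K$, with no deformation sequence. Theorem C(1) contains their Theorem 3.8.
* Theorem C(2) contains their Theorem 5.9. If $K$ acts trivially on $Z$, any complement $W$ works. The deformation sequence of $K$ is replaced by the fgc property, which it implies by [NP].
* For cocommutative $K$ the flip condition is automatic, and $K$ has fgc by [FS]. So Theorem C(2) extends the case of their Theorem 4.11 in which $\mathfrak m\to\mathfrak m/\mathfrak m^2$ splits equivariantly.

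We do not settle Question 1 in full, and we do not treat the non-split case of Theorem 4.11; see Remark 7.3.

### Results used

Besides standard ring theory and homological algebra, we use the following.

* **(Sk)** [S2, Theorem 3.5] Over any field, let $F$ be a finite-dimensional right comodule algebra over a finite-dimensional Hopf algebra, with no nontrivial costable ideals. Then every right relative Hopf module is projective over $F$.
* **(SZ)** [SZ] A connected graded right Noetherian algebra has subexponential growth.
* **(Sh)** Shirshov's height theorem [DF]. A finitely generated PI algebra is spanned by products $w_1^{n_1}\cdots w_h^{n_h}$, where $h$ is fixed and the $w_i$ lie in a fixed finite set.
* **(BC)** [MPSW, Corollary 3.13] For a Hopf algebra $R$ in ${}^K_K\mathcal{YD}$, the algebra $\mathrm H(R,k)$ is graded braided commutative in ${}^K_K\mathcal{YD}$.

## 2. Prime quantum commutative algebras

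Fix a basis $h_1,\dots,h_d$ of $H$, and write $\mathcal S$ for antipodes. "Stable" means $H$-stable. A nonzero module algebra is *$H$-prime* if products of nonzero stable ideals are nonzero. It is *$H$-simple* if it has no nontrivial stable ideals.

We also regard an $H$-module algebra $A$ as a right $H^*$-comodule algebra, with coaction $a\mapsto a_{(0)}\otimes a_{(1)}$. For a right $A$-module $L$, the space $L\otimes H^*$ is a relative Hopf module. Its coaction is on the second factor, and its action is
$$(l\otimes c)a=la_{(0)}\otimes ca_{(1)}.$$
Its annihilator is the largest stable ideal contained in $\operatorname{Ann}L$.

The following lemma is known [SvO]. We include a short proof.

**Lemma 2.1.** *Let $F$ be a finite-dimensional algebra over a field $E\supset k$, and an $H$-module algebra with $E$-linear action. If $F$ is $H$-prime, then it is $H$-simple.*

*Proof.* Some product of annihilators of simple modules is zero. By primeness there is therefore a simple module $V$ for which $M=V\otimes H^*$ is faithful.

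Let $J\neq0$ be a stable ideal. Then $VJ\ne0$. Let $\ell(L)$ be the total $E$-dimension of those composition factors of $L$ that are killed by $J$.

If $J$ kills $V'$, then it kills $V'\otimes H^*$. Also $V$ is a quotient of $M$. Finally $M\otimes H^*\cong M^{\oplus d}$, because $H^*\otimes H^*$ is free under the diagonal action. Tensoring a composition series of $M$ with $H^*$ gives
$$d\,\ell(M)=\ell(M\otimes H^*)\ge d\,\ell(M)+\ell(V\otimes H^*).$$
Hence $\ell(M)=0$. Since $F$ embeds in a finite sum of copies of $M$, we get $\ell(F)=0$. So $J=F$. ∎

Now let $A$ be quantum commutative. Identity (1) passes to stable subalgebras, to quotients, and to $A\otimes T$ for commutative $T$ with trivial action. It has two immediate consequences.

**(Q1)** $UV=VU$ for stable subspaces $U,V$. Thus stable one-sided ideals are two-sided. A stable ideal that is finitely generated as a two-sided ideal is finitely generated as a right ideal.

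**(Q2)** If $I$ is a stable ideal and $\varphi:I\to A$ is $H$-linear and right $A$-linear, then $\varphi$ is left $A$-linear. Indeed,
$$\varphi(ax)=\sum(r_i\cdot\varphi(x))(s_i\cdot a)=a\varphi(x).$$
In particular, $A^H$ is central.

For the rest of this section, $A$ is also $H$-prime. Let $\mathcal F$ be the set of its nonzero stable ideals. It is closed under finite products and intersections. The identities
$$(h\cdot a)x=h_{(1)}\cdot\big(a(\mathcal Sh_{(2)}\cdot x)\big),\qquad x(h\cdot a)=h_{(2)}\cdot\big((\mathcal S^{-1}h_{(1)}\cdot x)a\big)\tag{2}$$
show that both annihilators of any $I\in\mathcal F$ are stable ideals. Hence they are zero.

Form Martindale's ring of quotients
$$\widetilde A=\varinjlim_{I\in\mathcal F}\operatorname{Hom}(I_A,A_A)\supset A.$$
For each $q\in\widetilde A$ there is $I\in\mathcal F$ with $qI\subset A$, and $qI=0$ implies $q=0$. Let $E\subset\widetilde A$ be the subring of classes of $H$-linear maps.

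The ring $E$ is central. Indeed, if $e\in E$ and $q\in\widetilde A$ are defined on $I$, then (Q2) gives $qe(xy)=q(x)e(y)=eq(xy)$ for $x,y\in I$. Moreover $E$ is a field. A nonzero $e:I\to A$ has zero kernel, since its kernel is a stable ideal, and its inverse is defined on $eI\in\mathcal F$.

Put $F=AE$. The rule $h\cdot\sum a_ie_i=\sum(h\cdot a_i)e_i$ is well defined, by the first identity in (2). It makes $F$ an $H$-module algebra with $E$-linear action. Every nonzero ideal of $F$ meets $A$ nontrivially, so $F$ is $H$-prime. By Lemma 2.1,
$$\dim_EF<\infty\quad\Longrightarrow\quad F\text{ is }H\text{-simple, and }IE=F\text{ for all }I\in\mathcal F.\tag{3}$$

The next lemma is an equivariant form of Martindale's density argument.

**Lemma 2.2.** *Let $a_1,\dots,a_m\in A$ be linearly independent over $E$. Put $u=(a_1,\dots,a_m)$ and $N=\sum_l(h_l\cdot u)A\subset A^{\oplus m}$. Then $N\supset I^{\oplus m}$ for some $I\in\mathcal F$.*

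*Proof.* The submodule $N$ is stable. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis, and put $N_j=\{x\in A:\epsilon_jx\in N\}$. By (Q1), $N_j$ is a stable ideal. It suffices to show that every $N_j$ is nonzero, and then to take $I=\bigcap N_j$.

We use induction on $m$, the case $m=1$ being clear. Suppose, after reordering, that $N_m=0$. Then the projection $N\to A^{\oplus(m-1)}$ is injective. By induction its image contains $J^{\oplus(m-1)}$ for some $J\in\mathcal F$.

For $j<m$ and $x\in J$, let $e_j(x)$ be the last coordinate of the unique element of $N$ that projects to $\epsilon_jx$. The map $e_j$ is $H$-linear and right $A$-linear, so $e_j\in E$. Since $ux\in N$, we have $a_mx=\sum_{j<m}e_j(a_jx)$ for all $x\in J$. Thus $a_m=\sum e_ja_j$, a contradiction. ∎

If $A$ is finitely generated, let $A_{\le n}$ be the $n$th power of a finite-dimensional stable generating subspace containing $1$. Put $\alpha_n=\dim A_{\le n}$. The limit $\lim\alpha_n^{1/n}$ exists by submultiplicativity. *Subexponential growth* means that it is at most $1$.

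**Lemma 2.3.** *Suppose that $A$ is finitely generated and that one of the following holds.*

*(a) $A$ has subexponential growth.*

*(b) $A$ is a connected graded module algebra generated in degree one, and $A/I$ has subexponential growth for every graded $I\in\mathcal F$.*

*Then $\dim_EF\le d^2$.*

*Proof.* Take $a_1,\dots,a_m$, $u$, $N$ and $I$ as in Lemma 2.2. We bound $m$.

(a) Choose $0\ne x\in I$ and put $U=H\cdot x$. For some $c$ we have $U^{\oplus m}\subset\sum_l(h_l\cdot u)A_{\le c}$. Therefore
$$m\dim(UA_{\le n})\le d\,\alpha_{n+c}.$$
The map $a\mapsto((h_l\cdot x)a)_l$ is injective, because $AU\in\mathcal F$ has zero right annihilator. Hence $\alpha_n\le d\dim(UA_{\le n})$. Together these give $m\alpha_n\le d^2\alpha_{n+c}$. Subexponential growth implies $\liminf\alpha_{n+c}/\alpha_n=1$, so $m\le d^2$.

(b) Use the filtration by degree. By (a), we may assume $\lim\alpha_n^{1/n}>1$. Homogeneous elements span $F$ over $E$, so we may take the $a_j$ homogeneous.

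Give $\epsilon_j$ degree $-\deg a_j\le0$. Then $N$ is graded and is generated by $d$ elements of degree zero, and $I=\bigcap N_j$ is graded. The inclusion $I^{\oplus m}\subset N$ gives
$$m\dim I_{\le n}\le d\,\alpha_n.$$
Since $A/I$ has subexponential growth, $\dim I_{\le n}/\alpha_n\to1$. Hence $m\le d$. ∎

## 3. Proof of Theorem A(1)

The algebra $A^{\mathrm{op}}$ is quantum commutative over $H^{\mathrm{cop}}$, so it suffices to prove that $A$ is right Noetherian. Also, $A$ is a quotient of the quantum commutative Rees algebra $\bigoplus A_{\le n}t^n\subset A[t]$. We may therefore assume that $A$ is connected graded and generated in degree one. Suppose that $A$ is not right Noetherian.

**Step 1: a minimal counterexample.** A connected graded right Noetherian algebra is finitely presented, because its $\operatorname{Tor}_1(k,k)$ and $\operatorname{Tor}_2(k,k)$ are finite-dimensional. So if $I$ is a graded stable ideal and $A/I$ is right Noetherian, then $I$ is finitely generated as a two-sided ideal. By (Q1) it is finitely generated as a right ideal.

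It follows that the graded stable ideals whose quotient is not right Noetherian are closed under unions of chains. By Zorn's lemma there is a maximal one. After dividing by it, we have:

> $(\ast)$ For every nonzero stable ideal $I$, the algebra $A/I$ is right Noetherian and $I$ is a finitely generated right ideal.

For graded $I$ this holds by construction. For general $I$, the top-degree components of its elements span a nonzero graded stable ideal $\operatorname{gr}I$, and $\operatorname{gr}(A/I)=A/\operatorname{gr}I$. Both properties lift from the associated graded objects.

**Step 2: the central closure is finite-dimensional.** Suppose $IJ=0$ for nonzero stable ideals $I,J$. Then $I$ is a finitely generated right $A/J$-module. So $I$ and $A/I$ are Noetherian modules, a contradiction. Thus $A$ is $H$-prime.

By (SZ) and Lemma 2.3(b), $\dim_EF<\infty$. Hence (3) applies.

**Step 3: every right ideal is finitely generated.** Put $X=A\otimes H^*$ and $X_F=F\otimes H^*$. The map $c\otimes a\mapsto a_{(0)}\otimes ca_{(1)}$ has inverse $a\otimes c\mapsto c\,\mathcal S^{-1}(a_{(1)})\otimes a_{(0)}$. So a basis of $1\otimes H^*$ is a basis both of $X$ over $A$ and of $X_F$ over $F$. We use it to identify $X\subset X_F$ with $A^{\oplus d}\subset F^{\oplus d}$.

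Let $\mathfrak a$ be any right ideal of $A$, and put $N=\mathfrak a\otimes H^*\subset X$. The quotient
$$X_F/NE=(F/\mathfrak aE)\otimes H^*$$
is a relative Hopf module. By (Sk), applied over $E$, it is projective over $F$. Write $X_F=NE\oplus Y$ as right $F$-modules, and put $Y_0=Y\cap X$.

For $y\in Y$ there is $I\in\mathcal F$ with $yI\subset Y_0$. By (3), $y\in yIE\subset Y_0E$. Thus $N'=N\oplus Y_0$ spans $X_F$ over $E$.

Express the $d$ basis vectors as $E$-linear combinations of elements of $N'$. Choose $I\in\mathcal F$ with $eI\subset A$ for all the finitely many coefficients $e$ that occur. Then
$$I^{\oplus d}\subset N'\subset A^{\oplus d}.$$
By $(\ast)$, $N'$ is finitely generated, and hence so is its direct summand $N$.

Finitely many generators of $N$ lie in the submodule $\mathfrak a'\otimes H^*$, for some finitely generated right ideal $\mathfrak a'\subset\mathfrak a$. Hence $\mathfrak a=\mathfrak a'$. So $A$ is right Noetherian, a contradiction. ∎

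## 4. Proof of Theorem A(2)

Let $\operatorname{char}k=p>0$. Call a quantum commutative algebra $B$ *invariant-finite* if it is a finite module over a finitely generated subalgebra of $B^H$. In that case $B^H$ is itself finitely generated.

**Lemma 4.1.** *Let $B$ be quantum commutative, let $J$ be a stable ideal, and let $b\in B$ be invariant modulo $J$.*

1. *The element $b^p$ is invariant modulo $J^2$.*
2. *If $B$ is invariant-finite, then $b^q\in B^H+J$ for some power $q$ of $p$.*

*Proof.* (1) Work modulo $J^2$. For $x\in J$, identity (1) gives
$$bx=\sum\varepsilon(s_i)(r_i\cdot x)b=xb,$$
where the second equality is (1) applied to the product $1x$. Write $h\cdot b=\varepsilon(h)b+\delta(h)$ with $\delta(h)\in J$. Then
$$h\cdot b^p=\varepsilon(h)b^p+p\,b^{p-1}\delta(h)=\varepsilon(h)b^p.$$

(2) Put $T=B^H$. The $T$-linear map
$$\partial:B\to B^{\oplus d},\qquad \partial x=(h_l\cdot x-\varepsilon(h_l)x)_l,$$
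has kernel $T$. For any ideal $\mathfrak c\subset T$, the Artin–Rees lemma gives $\partial B\cap\mathfrak c^nB^{\oplus d}\subset\partial(\mathfrak cB)$ for large $n$. Together with repeated use of part (1), this proves:

> $(\dagger)$ If $x$ is invariant modulo a stable ideal that is nilpotent modulo $\mathfrak cB$, then $x^q\in T+\mathfrak cB$ for some power $q$ of $p$.

It remains to show that $J$ is nilpotent modulo $\mathfrak cB$ for $\mathfrak c=J\cap T$. Suppose it is not. The algebra $B/\mathfrak cB$ is finite over a finitely generated central subalgebra, so its Jacobson radical is nilpotent. Hence some maximal ideal $M\supset\mathfrak cB$ does not contain $J$.

Put $\mathfrak n=M\cap T$, a maximal ideal of $T$ containing $\mathfrak c$. Since $B/J$ is a finite faithful $T/\mathfrak c$-module, $J+\mathfrak nB\ne B$. Choose a maximal ideal $M'\supset J+\mathfrak nB$.

In each of the finitely many maximal ideals containing $\mathfrak nB$, take the largest stable ideal. These stable ideals have finite-dimensional $H$-prime quotients, so they are maximal stable ideals by Lemma 2.1. The ones coming from $M$ and $M'$ are different, since only the second contains $J$.

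Their intersection $D$ contains $\mathfrak nB$ and is nilpotent modulo $\mathfrak nB$. By the Chinese remainder theorem, $B/D$ has an invariant idempotent other than $0$ and $1$. By $(\dagger)$ this idempotent lies in the image of $T$, which is the field $T/\mathfrak n$. This is a contradiction. ∎

The next lemma adapts the trace ring construction and Razmyslov's determinant argument from PI theory.

**Lemma 4.2.** *Let $A$ be finitely generated, quantum commutative and $H$-prime. There is an invariant-finite algebra $B$ with $A\subset B\subset F$ such that $B$ is a finite right $A$-module and some nonzero stable ideal of $B$ lies in $A$.*

*Proof.* Apply Theorem A(1) and (SZ) to the Rees algebra of $A$. This shows that $A$ has subexponential growth. By Lemma 2.3(a), $F$ has a finite $E$-basis $a_1,\dots,a_m\in A$. Let $\lambda_j:F\to E$ be the coordinate functions, and take $I$ as in Lemma 2.2.

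Given $y\in I$ and $j$, there are $b_l\in A$ with $\sum_l(h_l\cdot a_i)b_l=\delta_{ij}y$ for all $i$. By $E$-linearity,
$$\lambda_j(x)y=\sum_l(h_l\cdot x)b_l\qquad(x\in F).$$
Thus $\lambda_j(A)I\subset A$.

Let $D\subset E$ be the $k$-span of the determinants $\Delta(x_1,\dots,x_m)=\det(\lambda_i(x_j))$ with $x_j\in A$. Then $1\in D$ and $DI^m\subset A$. For $a\in A$, let $L_a$ be left multiplication by $a$ on $F$. The identity
$$\det(t-L_a)\,\Delta(x_1,\dots,x_m)=\Delta\big((t-a)x_1,\dots,(t-a)x_m\big)$$
shows that each coefficient of the characteristic polynomial of $L_a$ multiplies $D$ into itself.

The algebra $A$ embeds in $\operatorname{End}_EF$, so it is PI. Let $T\subset E$ be generated by the coefficients of the characteristic polynomials of the finitely many elements given by (Sh). Then $T\subset D$. By Cayley–Hamilton, $B=AT$ is finite over $T$, so $B$ is invariant-finite.

The space $J=TI^m$ is a nonzero stable ideal of $B$ contained in $A$. For $0\ne x\in J$, the map $b\mapsto((h_l\cdot x)b)_l$ from $B$ to $A^{\oplus d}$ is right $A$-linear, and it is injective by (3). Since $A$ is Noetherian, $B$ is finite over $A$. ∎

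*Proof of Theorem A(2).* By Noetherian induction, we may assume that $A\neq 0$ and that $A/J$ is invariant-finite for every nonzero stable ideal $J$.

Suppose first that some such $J$ has $J^2=0$. Let $A/J$ be finite over $k[\bar f_1,\dots,\bar f_s]$, with the $\bar f_i$ invariant, and choose lifts $f_i\in A$. By Lemma 4.1(1), the $f_i^p$ are invariant. Both $A/J$ and the finitely generated $A/J$-module $J$ are finite over $k[f_1^p,\dots,f_s^p]$. So $A$ is invariant-finite.

Otherwise, there is an invariant-finite algebra $B\supset A$, finite over $A$, with a nonzero stable ideal $J$ contained in $A$. If $A$ is $H$-prime, this is Lemma 4.2. If not, choose nonzero stable ideals with $IJ=0$. Then $(I\cap J)^2=0$, so $I\cap J=0$, and we take $B=A/I\times A/J$.

Again let $A/J$ be finite over $k[\bar f_1,\dots,\bar f_s]$, with the $\bar f_i$ invariant. By Lemma 4.1(2), after replacing them by powers, we can lift them to elements $f_i\in B^H$. These lie in $A$ because $J\subset A$.

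Now $B/J$ is finite over $k[f_1,\dots,f_s]$, and hence so is its submodule $B^H/(B^H\cap J)$. Therefore $B^H$ is finite over
$$k[f_1,\dots,f_s]+(B^H\cap J)\subset A^H.$$
By the Artin–Tate lemma, $A^H$ is finitely generated. The module $B$ is finite over $A^H$, and so is its submodule $A$. ∎

## 5. Proof of Theorem B

Say that $R$ has **Noetherian cohomology** if $\mathrm H(R,M)$ is a Noetherian $\mathrm H(R,k)$-module for every finite-dimensional $M$. This implies fgc, because a connected graded Noetherian algebra is finitely generated. For ordinary Hopf algebras the two conditions are equivalent, by graded commutativity.

**Corollary 5.1.** *A Hopf algebra $R$ in ${}^K_K\mathcal{YD}$ with fgc has Noetherian cohomology. If $R$ is a local algebra, it suffices to assume that $\mathrm H(R,k)$ is finitely generated.*

*Proof.* The algebra $\mathrm H(R,k)$ is Noetherian by (BC) and Theorem A(1). In the local case, use induction on the length of $M$. ∎

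Let $R$ be a finite-dimensional augmented $K$-module algebra, and let $M$ be an $R\rtimes K$-module. We use the Lyndon–Hochschild–Serre spectral sequence
$$E_2^{i,j}(M)=\mathrm H^i(K,\mathrm H^j(R,M))\Rightarrow\mathrm H^{i+j}(R\rtimes K,M).$$
For $M=k$ it is multiplicative, and $E_r(M)$ is a differential module over $E_r(k)$ [NWW, Appendix].

Let $C_K\subset\mathrm H(R,k)^K$ be the image of restriction from $\mathrm H(R\rtimes K,k)$. It is the algebra of permanent cycles in $E_2^{0,*}(k)$. The next proof follows the method of Evens and of [FS, Lemma 1.6].

**Proposition 5.2.** *Let $K$ have fgc. Then $R\rtimes K$ has Noetherian cohomology if and only if $\mathrm H(R,M)$ is a Noetherian $C_K$-module for every finite-dimensional $R$-module $M$. In that case $E_r(k)$ degenerates at a finite page.*

*Proof.* The "only if" direction follows from Shapiro's isomorphism
$$\mathrm H(R,M)\cong\mathrm H\big(R\rtimes K,\operatorname{Hom}_R(R\rtimes K,M)\big).$$

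Conversely, let $M$ be a finite-dimensional $R\rtimes K$-module, and put $N=\mathrm H(R,M)$. The algebra $C_K$ acts on $N$ by $K$-linear maps. Choose a polynomial algebra $P$ in finitely many variables and a graded map $P\to\mathrm H^{\mathrm{even}}(K,k)$ that makes $\mathrm H(K,k)$ a finite $P$-module.

Filter $N$ by the powers of the Jacobson radical of $K$. Each layer is a finite direct sum of modules $V\otimes N_V$, where $V$ is a simple $K$-module and $N_V$ is a Noetherian $C_K$-module. By Hilbert's basis theorem,
$$\mathrm H(K,V\otimes N_V)=\mathrm H(K,V)\otimes N_V$$
is Noetherian over $P\otimes C_K$. By the long exact sequences, so is $E_2(M)$.

Both $P$ and $C_K$ act through permanent cycles. Hence the cycles and boundaries of every order are $P\otimes C_K$-submodules of $E_2(M)$. The ascending chain of boundaries stabilizes, which gives degeneration at a finite page. The subquotient $E_\infty(M)$ is Noetherian. The filtration of the abutment is finite in each degree, so $\mathrm H(R\rtimes K,M)$ is Noetherian over $\mathrm H(R\rtimes K,k)$. ∎

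**Proposition 5.3.** *Let $K$ have fgc and act on $R$ through a quotient Hopf algebra $L$. If $R\rtimes L$ has Noetherian cohomology, then so does $R\rtimes K$. The hypothesis holds if $L$ is semisimple and $R$ has Noetherian cohomology.*

*Proof.* We have $C_L\subset C_K$, and $\mathrm H(R,M)$ is Noetherian over $C_L$ by Shapiro's isomorphism. So the first assertion follows from Proposition 5.2.

The second assertion is Hilbert's argument, as in [AAPW, §3.1]. Put $A=\mathrm H(R,k)$. For semisimple $L$ we have $\mathrm H(R\rtimes L,M)=\mathrm H(R,M)^L$. If $N$ is an $A^L$-submodule of this space, applying the normalized integral of $L$ gives $(NA)^L=N$. So $N\mapsto NA$ is injective, and the ascending chain condition descends from $\mathrm H(R,M)$. ∎

*Proof of Theorem B.* (1) Combine Corollary 5.1 and Proposition 5.3.

(2) If $R\#K$ has fgc, the spectral sequence degenerates at a finite page by Proposition 5.2.

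Conversely, by (BC) and Theorem A(2), $\mathrm H(R,k)$ is finite over $k[z_1,\dots,z_n]$, where the $z_i$ are homogeneous of even degree, central and $K$-invariant. Left and right multiplication by $z_i$ on $E_2(k)$ are induced by the same map of coefficients. So $z_i$ is central in $E_2(k)$.

A central element $z$ of even degree in $E_r(k)$ satisfies $d_r(z^p)=pz^{p-1}d_rz=0$. Hence $z_i^{p^r}$ survives to $E_{r+2}(k)$. If the spectral sequence degenerates at a finite page, then all $z_i^q$ lie in $C_K$ for some power $q$ of $p$. Since $R$ has fgc, every $\mathrm H(R,M)$ is finite over $k[z_1^q,\dots,z_n^q]$. Proposition 5.2 now applies.

(3) Give $K$ weight zero. Then the spectral sequence is graded by weight. The differential $d_r$ preserves $w$ and lowers $j$ by $r-1$. It therefore vanishes when $s(r-1)>2c$. Apply (2). ∎

## 6. Proof of Theorem C

We first recall the cohomology operators of [G] and [NP], in a form that keeps track of equivariance.

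Let $Q$ be an augmented algebra, and let $w_1,\dots,w_n$ be a central regular sequence in its augmentation ideal. Let $W$ be the span of the $w_i$, and put $R=Q/WQ$. Let $\Lambda$ be the exterior algebra on a copy of $W$ in homological degree one, with basis $\xi_i$ and zero differential.

The Koszul dg algebra is $\mathcal K=Q\otimes\Lambda$, with $d\xi_i=w_i$. There are dg algebra maps
$$R\xleftarrow{\ \sim\ }\mathcal K\longrightarrow\Lambda,\tag{4}$$
where the first is a quasi-isomorphism and the second is induced by the augmentation of $Q$.

Let $\Gamma$ denote a divided power algebra on generators of homological degree two. Then
$$P=\Lambda\otimes\Gamma(y_1,\dots,y_n),\qquad dy_i^{(r)}=\xi_iy_i^{(r-1)},$$
is a semifree resolution of $k$ over $\Lambda$. The commuting chain maps $\chi_i:y_i^{(r)}\mapsto y_i^{(r-1)}$ identify $\operatorname{Ext}_\Lambda(k,k)$ with
$$S=k[\chi_1,\dots,\chi_n]=\operatorname{Sym}(W^*).$$
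The complex $P$ and the action of $S$ on it are $GL(W)$-equivariant. From (4) we obtain an algebra map $S\to\mathrm H(R,k)$.

**Lemma 6.1** (cf. [G, NP]). *If $M$ is an $R$-module and $\operatorname{Ext}^*_Q(k,M)$ is finite-dimensional, then $\mathrm H(R,M)$ is a finite $S$-module.*

*Proof.* Put $P_j=\Lambda\otimes\Gamma(y_{j+1},\dots,y_n)$ and $N_j=\operatorname{Ext}^*_{\mathcal K}(P_j,M)$. Each $N_j$ is a nonnegatively graded $S$-module. The exact sequence
$$0\to P_j\to P_{j-1}\xrightarrow{\chi_j}P_{j-1}[2]\to0$$
gives an embedding $N_{j-1}/\chi_jN_{j-1}\hookrightarrow N_j$.

Since $P_n=\Lambda=\mathcal K\otimes_Q^{\mathbf L}k$, the module $N_n=\operatorname{Ext}^*_Q(k,M)$ is finite-dimensional. By descending induction and the graded Nakayama lemma, $N_0=\mathrm H(R,M)$ is finitely generated. ∎

*Proof of Theorem C.* Choose a complement $W$ to $\mathfrak m^2$ in $\mathfrak m$, taking the given one in case (2). Pass to the $\mathfrak m$-adic completions $\widehat Z=k[[W]]$ and $\widehat Q=\widehat Z\otimes_ZQ$. By flatness, a basis of $W$ is a central regular sequence in $\widehat Q$, with quotient $R$.

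The algebra $Q$ is Noetherian of finite global dimension. So $k$ has a finite resolution by finitely generated projective $Q$-modules, and flat base change gives one over $\widehat Q$. By Lemma 6.1, $\mathrm H(R,M)$ is finite over $S$ for every finite-dimensional $M$. In particular $R$ has Noetherian cohomology, and Proposition 5.3 proves (1).

In case (2), $K$ acts on $\widehat Q=\varprojlim Q/\mathfrak m^jQ$, and the flip condition passes to the limit. This condition says that the matrix coefficients of $W$ commute in $K^*$ with those of $\widehat Q$. In particular they commute with each other, so they generate a commutative Hopf subalgebra $\mathcal O(G)\subset K^*$. Thus $K$ acts on $W$ through a finite group scheme $G$. It acts through $G$ on $\Lambda$, $P$ and $S$ as well.

The coefficients of $\Lambda$ lie in $\mathcal O(G)$, so they commute with those of $\widehat Q$. Hence the ordinary tensor product $\mathcal K=\widehat Q\otimes\Lambda$ is a $K$-module algebra. Its differential is $K$-linear, because it is a derivation that is $K$-linear on generators. So (4) yields
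$$R\rtimes K\xleftarrow{\ \sim\ }\mathcal K\rtimes K\longrightarrow\Lambda\rtimes K.$$

A homogeneous $f\in S^G$ acts on $P\simeq k$ by a $\Lambda\rtimes K$-linear chain map. It therefore defines a class in $\mathrm H(R\rtimes K,k)$ whose restriction to $R$ is the image of $f$. Thus $S^G$ maps into $C_K$.

Since $G$ is a finite group scheme, $S^G$ is finitely generated and $S$ is finite over it [Mo, §4.2]. Hence every $\mathrm H(R,M)$ is Noetherian over $C_K$. Proposition 5.2 completes the proof. ∎

## 7. Applications and limits

**Corollary 7.1.** *Let $K$ be any Hopf algebra with fgc, and let $R$ be a connected graded Hopf algebra in ${}^K_K\mathcal{YD}$. Then $R\#K$ has fgc in each of the following cases.*

*(a) $R$ is the Nichols algebra of a direct sum of one-dimensional Yetter–Drinfeld modules, and $\mathrm H(R,k)$ is finitely generated.*

*(b) $\operatorname{char}k>0$ and $R$ is Koszul.*

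*(c) $\operatorname{char}k>0$ and $R\cong Q/(w_1,\dots,w_n)$ as graded algebras. Here $Q$ is connected graded and Noetherian of finite global dimension, and the $w_i$ form a central regular sequence, all homogeneous of the same degree $e>0$. No action of $K$ on $Q$ is required.*

*Proof.* In cases (a) and (b), $R$ has fgc by Corollary 5.1.

In (a), the characters defining the action generate a finite group $G$ of grouplike elements of $K^*$. So $K$ acts through the semisimple quotient $k^G$, and Theorem B(1) applies.

In (b), apply Theorem B(3) with $s=1$ and $c=0$.

In (c), Lemma 6.1 shows that $R$ has fgc. It also shows that $\mathrm H(R,k)$ is finite over operators of cohomological degree $2$ and weight $e$. Apply Theorem B(3) with $s=e/2$. ∎

Part (a) applies to all the diagonal braidings for which [AAPW] proves finite generation, including Cartan and super types. In comparison, [AJ+, §§6.3–6.4] treats quantum linear spaces and Cartan type, under a centrality condition and restrictions on $K$.

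Part (c) applies to the restricted Jordan plane
$$k\langle x,y\rangle/(yx-xy+\tfrac12x^2,\ x^p,\ y^p),\qquad p>2.$$
It gives fgc for every realization over every $K$ with fgc. The result of [AJ+, §6.5] assumes that $K$ is cocommutative.

**Example 7.2: Theorem C needs a compatibility hypothesis.** Let $\operatorname{char}k=0$ and $i^2=-1$. Put
$$R=k\langle a,t\rangle/(at-i\,ta,\ a^4,\ t^4).$$
The quantum plane, with $Z=k[a^4,t^4]$, gives a deformation sequence for $R$.

Let $K$ be Sweedler's Hopf algebra, which has fgc. It is generated by a grouplike $g$ and an element $x$, with $g^2=1$, $x^2=0$, $gx=-xg$ and $\Delta x=x\otimes1+g\otimes x$. Let it act on the free algebra by
$$g\cdot a=-a,\qquad g\cdot t=t,\qquad x\cdot a=t^3,\qquad x\cdot t=0.$$
Then $x\cdot(at-i\,ta)=(1-i)t^4$ and $x\cdot t^4=0$. Modulo the quadratic relation, $x\cdot a^4=(1+i+i^2+i^3)t^3a^3=0$. So the action descends to $R$.

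By [MPSW, §4], $\mathrm H(R,k)$ is free over a central polynomial algebra $k[u,v]$, with basis $1,\alpha,\tau,\alpha\tau$. Here $\alpha$ and $\tau$ have degree one, square to zero, and commute up to a scalar. Up to scalars, the degree two classes $u,v,\alpha\tau$ are dual to the relations $a^4$, $t^4$, $at-i\,ta$.

The action on the relations shows that $g$ fixes $u$ and $v$, that $x$ kills $\alpha,\tau,u$, and that $x\cdot v=\lambda\alpha\tau$ with $\lambda\neq0$. Hence $x$ kills the ideal $(\alpha,\tau)$, and
$$x\cdot f=\lambda\,\frac{\partial f}{\partial v}\,\alpha\tau\qquad(f\in k[u,v]).$$
So the invariants map into $k[u]$ modulo $(\alpha,\tau)$, and $\mathrm H(R,k)$ is not finite over $C_K$. By Shapiro's isomorphism, **$R\rtimes K$ does not have fgc**, although $R$ and $K$ do. Thus the analogue of Question 1 for arbitrary smash products has a negative answer.

**Remark 7.3: the splitting hypothesis.** The proof of [AJ+, Theorem 4.11] relies on the formality statements of [AJ+, Lemma 4.7], quoted from [N]. Part (ii) of that lemma asserts that $k\otimes_Z^{\mathbf L}k$ is equivariantly quasi-isomorphic to $\Lambda(\mathfrak m/\mathfrak m^2)$ with zero differential. Without a splitting this can fail.

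In characteristic $2$, let $C_2$ act on $Z=k[x,y,z]$ by $x\leftrightarrow y$ and $z\mapsto z+xy$. Give $x,y,z$ weights $1,1,2$. The weight two part of the reduced bar complex is $Z_1\otimes Z_1\to Z_2$, a complex of free $kC_2$-modules. The homology in weights one and three is free, and in weights zero and four it is $k$.

So the Tate hypercohomology of $k\otimes_Z^{\mathbf L}k$ has dimension $2$ in each degree. For $\Lambda(\mathfrak m/\mathfrak m^2)$ with zero differential, the dimension is $4$. Completing $Z$ changes neither complex up to quasi-isomorphism.

This example does not disprove their Theorem 4.11. We have used neither that theorem nor that lemma.
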